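# Almost global stability of networks of synchronverters

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single synchronverter with constant field current and suitable parameters is known to lock to an infinite bus from almost every initial state. We prove such a result for any number of different machines coupled through a meshed and lossy network. All stator and line dynamics are kept, and frequency droop is the only control. Under explicit inequalities, a network with $N$ relative angles has exactly $2^N$ equilibrium points, every trajectory converges to one of them, and almost every trajectory converges to the only stable one. Grid-connected and islanded networks are both covered. In the grid-connected case we identify, up to its boundary, the exact region of loadings and couplings in which a large enough droop gives almost global stability for every network. As an example, any number of 9 kW synchronverters, on any topology with uniform $R/L$ ratio, synchronize almost globally if the short-circuit ratio is at least 10.

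**Index Terms.** Virtual synchronous machine, synchronverter, multi-machine system, almost global stability, line dynamics, transfer conductance, short-circuit ratio.

## I. Introduction

Synchronverters [2] are inverters that are made to obey the equations of a synchronous generator (SG). They are expected to find a common frequency by themselves, and to regain it after a fault. The mathematical form of this expectation is *almost global asymptotic stability* (aGAS): every trajectory converges to an equilibrium point, and all trajectories starting outside a null set converge to the same exponentially stable one.

For one machine on an infinite bus much is known. Natarajan and Weiss [3] and Barabanov et al. [4] gave sufficient conditions for aGAS of the fourth order model, which includes the stator currents and has a constant field current. Lorenzetti et al. [1] described the equilibrium points in the power plane and proved local stability in the presence of a slow reactive power loop.

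For several such machines the results are much weaker. Two identical SGs with resistive loads are shown in [5] to synchronize when their initial states are close, and in [6] two machines are analyzed by linearization. With additional feedback, global input-to-state stability has been obtained for two identical synchronverters [7], and local orbital stability for networks [8]. The global results of [9] assume lossless and quasi-static lines. The results of [10] allow losses, but concern overdamped machines, quasi-static lines and initial angles in a half circle. Almost global stability with line dynamics is known for a different controller, the dispatchable virtual oscillator [11]. One obstacle for SGs is that transfer conductances destroy the classical energy function [12]. As far as we know, aGAS has not been proved for two or more droop-controlled SGs with stator dynamics and losses.

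This paper proves aGAS for an arbitrary number of such machines (Theorem 5.1). The conditions involve only row sums of network data, so they need not deteriorate as the network grows. In the grid-connected case, each machine has a loading $\tau_k$ and a coupling ratio $\rho_k$. Define

$$
\Theta(\tau,\rho)=\begin{cases}\tau+\rho, & \tau\ge 3\rho,\\ 2\sqrt{\tau^2/3+\rho^2}, & \tau\le 3\rho.\end{cases} \tag{1}
$$

If $\Theta(|\tau_k|,\rho_k)<1$ for all $k$, then the network is aGAS as soon as the droop constants exceed explicit values. For every $\tau\ge0$ and $\rho>0$ with $\Theta(\tau,\rho)>1$, there is a passive network of two identical machines that is not aGAS for any droop and inertia (Theorem 5.2). We also show that two islanded machines with proportional inertia and large droop are aGAS whenever the required power transfer is strictly feasible (Corollary 5.3).

The proof needs no Lyapunov function for the network. We first show that each rotor eventually remains either in its potential well or near the top of it. We then show that a compact invariant set with this property is a point, because the ranges of the angles satisfy a strict contraction inequality. Treating the exact model as a pendulum with bounded forcing is an idea of [3]. The barrier curves are in the tradition of Tricomi and Leonov [13], and the inequality $\alpha>2\sin(\vartheta/2)$ used below goes back to Hayes [14]. The count $2^N$ is familiar from weakly coupled bistable units [15].

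In Sect. II we derive the model, and in Sect. III we prove two lemmas on the forced pendulum. Sect. IV describes the equilibrium points and Sect. V contains the stability theorems. In Sect. VI these are applied to the two synchronverters considered in [1].

## II. Modelling the network of synchronverters

We represent balanced three-phase signals by complex space vectors in the stationary frame. The sources are numbered $0,\dots,N$. Machine $k$ has rotor angle $\theta_k$, angular velocity $\omega_k=\dot\theta_k$ and constant field flux $f_k=m_ki_{f,k}>0$. With $u_k=e^{j\theta_k}$, its internal voltage is $e_k=f_k\omega_ku_k$. Its output current is $i_k$, and

$$
J_k\dot\omega_k=\tilde T_k-D_k(\omega_k-\omega_*)-T_{e,k},\qquad T_{e,k}=f_k\,\mathrm{Re}(\bar u_ki_k). \tag{2}
$$

Here $J_k>0$ is the inertia, $D_k>0$ is the droop constant, and $\tilde T_k$ is the prime mover torque at the frequency $\omega_*$. We put $h_k=J_k/D_k$ and treat two cases together.

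* **(G) Grid-connected.** Source $0$ is an infinite bus with voltage $V$ and frequency $\omega_0\equiv\omega_*=\omega_g$, so that $f_0=V/\omega_g$. Every term with a factor $1/D_0$ is understood to be zero.
* **(I) Islanded.** Source $0$ is also a machine, $\omega_*$ is the nominal frequency $\omega_n$, and all the $h_k$ are equal.

The symbol $\sum'_l$ denotes a sum over the machines, so it omits $l=0$ in case (G).

The real and virtual stator impedances, lines, filter capacitors and impedance loads form a linear circuit

$$
\dot x=Ax+Be,\qquad i=Cx,\qquad x\in\mathbb C^n, \tag{3}
$$

with admittance matrix $Y(s)=C(sI-A)^{-1}B$. There is no feedthrough, because each machine has a series inductor.

> **Assumption 1.** The matrix $A$ is Hurwitz.

The model (2), (3) is invariant under a common rotation. Its state therefore consists of $x\bar u_0$, the machine speeds, and the angles $\delta_k=\theta_k-\theta_0$ modulo $2\pi$. Equilibrium points are synchronous steady states. In case (G) with $N=1$ and $Y_{11}(s)=-Y_{10}(s)=1/(Ls+R)$, we recover the fourth order model of [1], [3].

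Let $F=\mathrm{diag}(f_k)$. For a real reference frequency $\varpi$ and $q=0,1,2$, define

$$
M^{(q)}(t)=FCe^{At}A(A-j\varpi I)^{-q}BF,\qquad \|M^{(q)}_{kl}\|=\int_0^\infty|M^{(q)}_{kl}(t)|\,dt .
$$

The vector $\xi=x+jBFu$ satisfies $\dot\xi=A\xi-jABFu$, and $u$ is bounded. Hence $x$ and the torques are bounded, and by (2) so are the speeds. Thus every trajectory has a nonempty, compact and invariant $\omega$-limit set.

Along a bounded trajectory defined on all of $\mathbb R$, the same equation gives

$$
|T_{e,0}|\le \bar T:=\sum_l\Big(|(FCBF)_{0l}|+\|M^{(0)}_{0l}\|\Big).
$$

Define

$$
y_k=h_k\dot\omega_k+\omega_k=\omega_*+\frac{\tilde T_k-T_{e,k}}{D_k},
$$

with $y_0=\omega_g$ in case (G). These are continuous functions of the state. On any compact invariant set, $y_0$ takes values in the interval

$$
\mathcal I=\{\varpi\ :\ |\varpi-\omega_*-\tilde T_0/D_0|\le \bar T/D_0\}.
$$

In case (G) this is just $\{\omega_g\}$.

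We now fix $\varpi\in\mathcal I$ and subtract from $x$ its steady-state value at this frequency. The difference $\tilde x=x-\varpi(j\varpi I-A)^{-1}BFu$ satisfies

$$
\dot{\tilde x}=A\tilde x+A(A-j\varpi I)^{-1}BFz,\qquad z_l=(\omega_l-\varpi)u_l . \tag{4}
$$

With

$$
\chi_{kl}=\frac{\varpi f_kf_lY_{kl}(j\varpi)}{D_k},\qquad d_k=\frac{f_k\,\mathrm{Re}\big(\bar u_k(C\tilde x)_k\big)}{D_k},
$$

we have

$$
y_k=\omega_*+\frac{\tilde T_k}{D_k}-\sum_l\mathrm{Re}\big(\chi_{kl}e^{j(\theta_l-\theta_k)}\big)-d_k. \tag{5}
$$

For $k\ge1$ write $\chi_{0k}-\bar\chi_{k0}=ja_ke^{-j\gamma_k}$ with $a_k\ge0$, and put $\eta_k=\delta_k-\gamma_k$. If $a_k>0$, then subtracting (5) for $k=0$ gives the exact swing equations

$$
h_k\ddot\eta_k+\dot\eta_k=y_k-y_0=a_k\big(\Phi_k(\eta)+w_k\big),\qquad w_k=\frac{d_0-d_k}{a_k}, \tag{6}
$$

where

$$
\Phi_k(\eta)=\tau_k-\sin\eta_k-\sum_{l\ne0,k}\Big[c_{kl}\sin(\eta_k-\eta_l-\gamma_{kl})+c'_{kl}\sin(\eta_l-\gamma'_{kl})\Big]. \tag{7}
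$$

Here $c_{kl}=|\chi_{kl}|/a_k$, $c'_{kl}=|\chi_{0l}|/a_k$, and $\gamma_{kl},\gamma'_{kl}$ are constants on which we impose no restriction. The *loading* and the *coupling ratio* of machine $k$ are

$$
\tau_k=\frac{\tilde T_k/D_k-\mathrm{Re}\,\chi_{kk}-\tilde T_0/D_0+\mathrm{Re}\,\chi_{00}}{a_k},\qquad \rho_k=\sum_{l\ne0,k}(c_{kl}+c'_{kl}).
$$

*Remark 2.1.* In case (G) these two numbers do not depend on inertia or droop. The ratio $\rho_k$ is the sum of the magnitudes of the currents that the other machines drive through stator $k$, divided by the magnitude of the current that the grid drives through it. For a single machine, $\rho_1=0$ and $-\tau_1$ is the quantity $\Lambda(i_f)$ of [1].

**Notation.** The following constants measure the electromagnetic transients. Put

$$
b=\sum_{l\ge1}|\chi_{0l}|,\qquad \varepsilon'_k=\frac1{D_k}{\sum_l}'\|M^{(1)}_{kl}\|.
$$

For a vector $\varepsilon=(\varepsilon_0,\dots,\varepsilon_N)$, let

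$$
\nu_0(\varepsilon)=\max_{k\ge1}\frac{a_k(1+|\tau_k|+\rho_k)+2b}{1-\varepsilon_k-3\varepsilon_0},\qquad
\nu_1(\varepsilon)=\max_{k\ge1}\frac{a_k(1+2\rho_k)+b}{1-2\varepsilon_k-4\varepsilon_0}.
$$

From now on,

$$
\varepsilon_k=\min\Big\{\varepsilon_k',\ \frac1{D_k}{\sum_l}'\Big[|M^{(2)}_{kl}(0)|+\Big(\frac2{h_l}+\nu_0(\varepsilon')\Big)\|M^{(2)}_{kl}\|\Big]\Big\}, \tag{8}
$$

$$
r_k=\frac{(\varepsilon_k+\varepsilon_0)\,\nu_0(\varepsilon)}{a_k},\qquad s_k=\frac{(\varepsilon_k+\varepsilon_0)\,\nu_1(\varepsilon)}{a_k}.
$$

The second expression in (8) serves only to improve the constants. In case (G) we have $b=\varepsilon_0=0$.

The inertia enters through $\alpha_k=(h_ka_k)^{-1/2}$. After the change of time $t\mapsto t\sqrt{a_k/h_k}$, equation (6) reads

$$
\ddot\eta_k+\alpha_k\dot\eta_k=\Phi_k+w_k. \tag{9}
$$

We define a nonincreasing *overshoot function* $\kappa$ by

$$
\kappa(\zeta)=0\ \ (\zeta\ge1),\qquad \kappa(\cos\varphi)=\frac{e^{-(\pi-\varphi)\cot\varphi}}{2\cos\varphi}\ \ (0<\varphi<\pi/2).
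$$

We have $\kappa(\zeta)<1$ for $\zeta\ge0.3$. Finally, put

$$
\kappa_k=\kappa\Big(\frac{\alpha_k}{2\sqrt{1+\rho_k}}\Big),\qquad \Gamma_k=\frac{1+\kappa_k}{1-\kappa_k}.
$$

## III. Two properties of the forced pendulum

The first lemma excludes persistent pole slipping.

**Lemma 3.1.** *Let $0<\vartheta<\pi/2$ and $\alpha>\alpha_0:=2\sin(\vartheta/2)$. Suppose that $\eta\in C^2[0,\infty)$ satisfies $|\ddot\eta+\alpha\dot\eta+\sin\eta|\le\sin\vartheta$. Then $\eta$ is bounded. After a shift by a multiple of $2\pi$, its limit points all lie in $[-\pi+\vartheta,\pi-\vartheta]$, or they all lie in $[\pi-\vartheta,\pi+\vartheta]$.*

*Proof.* We may assume that $\eta$ has no finite limit. Put

$$
U(\eta)=2\Big|\cos\frac{\eta+\vartheta}{2}\Big|,\qquad H=\frac{\dot\eta^2-U(\eta)^2}{2}=\frac{\dot\eta^2}{2}-1-\cos(\eta+\vartheta).
$$

We have

$$
\sin\vartheta-\sin\eta+\sin(\eta+\vartheta)=4\sin\frac\vartheta2\cos\frac\eta2\cos\frac{\eta+\vartheta}2\le\alpha_0U(\eta).
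$$

Hence, whenever $\dot\eta>U(\eta)$,

$$
\dot H\le\dot\eta\,(-\alpha\dot\eta+\alpha_0U)\le-(\alpha-\alpha_0)\dot\eta^2 .
$$

The region $\dot\eta>U(\eta)$ therefore cannot be entered, since $H$ is positive inside it and zero on its boundary.

If the trajectory stayed in this region forever, then $\eta$ would increase, and $\int U\,d\eta\le\int\dot\eta^2dt<\infty$. Then $\eta$ would have a finite limit. Thus $\dot\eta\le U(\eta)$ for all large $t$. Since $U$ is Lipschitz, $\eta$ can then no longer reach from below any zero of $U$, that is, any point of $\pi-\vartheta+2\pi\mathbb Z$.

The same argument applied to $-\eta$ shows that eventually $\eta$ cannot reach any point of $-\pi+\vartheta+2\pi\mathbb Z$ from above. So for large $t$, either $\eta$ enters a translate of $(-\pi+\vartheta,\pi-\vartheta)$ and stays there, or it remains in one component of the complement of these translates. ∎

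The second lemma bounds the range of an angle by the range of a moving target. It requires no lower bound on the restoring torque. We write $c^+=\max\{c,0\}$.

**Lemma 3.2.** *Let $\alpha,K>0$ and $\kappa:=\kappa(\alpha/(2\sqrt K))<1$. Consider a family of pairs $(\eta,\eta^*)$ of functions on $\mathbb R$, with $\eta\in C^2$ and $c_-\le\eta^*\le c_+$. Suppose that $\ddot\eta+\alpha\dot\eta$ has the sign of $\eta^*-\eta$, and that*

$$
|\ddot\eta+\alpha\dot\eta|\le K|\eta^*-\eta|.
$$

*If $\eta$ attains a maximum $\eta_{\max}$ and a minimum $\eta_{\min}$ over the family and over time, then*

$$
\eta_{\max}-\eta_{\min}\le\frac{1+\kappa}{1-\kappa}\,(c_+-c_-).
$$

*Proof.* We first show that

$$
\eta_{\max}-c_+\le\kappa\,(c_+-\eta_{\min})^+. \tag{10}
$$

Translate so that $c_+=0$, and put $\ell=(-\eta_{\min})^+$. Then $\ddot\eta+\alpha\dot\eta\le K(-\eta)^+$, and $\ddot\eta+\alpha\dot\eta<0$ where $\eta>0$.

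We construct a function $U\ge0$ on $[-\ell,\infty)$ that vanishes on $[\kappa\ell,\infty)$, with $U^2\in C^1$ and

$$
(U^2/2)'+\alpha U\ge K(-\eta)^+. \tag{11}
$$

If $\ell=0$ take $U=0$, and if $\alpha^2\ge4K$ take $U=\frac\alpha2(-\eta)^+$. Otherwise write $\alpha=2\sqrt K\cos\varphi$. The solution of $\ddot v+\alpha\dot v+Kv=0$ that starts from rest at $-\ell$ increases until it reaches $0$. This happens at time $(\pi-\varphi)/(\sqrt K\sin\varphi)$, with speed

$$
\sqrt K\,\ell\,e^{-(\pi-\varphi)\cot\varphi}=\alpha\kappa\ell .
$$

For $\eta\in[-\ell,0]$ let $U(\eta)$ be the speed of this solution at the position $\eta$. For $\eta\ge0$ let $U(\eta)=\alpha(\kappa\ell-\eta)^+$. Then (11) holds with equality.

By (11), $H=(\dot\eta^2-U(\eta)^2)/2$ satisfies $\dot H\le-\alpha\dot\eta(\dot\eta-U)<0$ whenever $\dot\eta>U(\eta)$. If $\dot\eta>U(\eta)$ held at a time $t_1$, we would get $\dot\eta\ge\sqrt{2H(t_1)}>0$ at all earlier times. This contradicts $\eta\ge-\ell$. Hence $\dot\eta\le U(\eta)$ always.

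Suppose that $\eta_{\max}>\kappa\ell$. At the maximum we have $\ddot\eta<0$, so shortly before it $\dot\eta>0=U(\eta)$. This contradiction proves (10).

Put $o_+=(\eta_{\max}-c_+)^+$ and $o_-=(c_--\eta_{\min})^+$. Applying (10) to $\eta$ and to $-\eta$ gives $o_\pm\le\kappa(c_+-c_-+o_\mp)$. Hence $o_++o_-\le2\kappa(c_+-c_-)/(1-\kappa)$, and the lemma follows. ∎

## IV. Equilibrium points of the network

> **Assumption 2.** For every $\varpi\in\mathcal I$ and every $k\ge1$, we have $a_k>0$, $2\varepsilon_k'+4\varepsilon_0'<1$ and $\kappa_k<1$. Moreover, for all $\psi\in[0,\pi/2]$,
> $$\big(|\tau_k|+r_k+\rho_k\sin\psi\big)^2+\big((1+\Gamma_k)\rho_k\cos\psi+2\Gamma_ks_k\big)^2<1. \tag{12}$$
> With $\vartheta_k=\arcsin(|\tau_k|+r_k+\rho_k)$, we also have
> $$\alpha_k>2\sin(\vartheta_k/2). \tag{13}$$

Note that $\vartheta_k<\pi/2$, by (12) with $\psi=\pi/2$. Assumptions 1 and 2 are in force throughout this section. We write $\mathrm{osc}$ for the maximum minus the minimum of a function on a compact set.

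**Proposition 4.1.** *Let $\Omega$ be a nonempty compact invariant set, and let $\varpi\in[\min_\Omega y_0,\max_\Omega y_0]$.*

*(a) On $\Omega$ we have $|w_k|\le r_k$.*

*(b) Suppose that each $\eta_k$ omits some value on $\Omega$, so that it can be regarded as a continuous real function on $\Omega$. Put $\Delta=\max_k\mathrm{osc}\,\eta_k$. Then on $\Omega$ we have $|w_k|\le s_k\Delta$ and $|\omega_k-\varpi|\le\nu_1(\varepsilon)\Delta$.*

*Proof.* Let $g=\max_k\max_\Omega|y_k-\varpi|$. Trajectories in $\Omega$ are bounded on $\mathbb R$, and $h_k\dot\omega_k+\omega_k=y_k$. Hence

$$
|\omega_k-\varpi|\le g,\qquad h_k|\dot\omega_k|\le2g .
$$

From (4) and an integration by parts,

$$
FC\tilde x=M^{(1)}*z=-M^{(2)}(0)z+M^{(2)}*(\dot z-j\varpi z), \tag{14}
$$

where $*$ is convolution over the whole past. The first equality gives $|d_k|\le\varepsilon_k'g$.

By (5), $|y_0-\varpi|\le\mathrm{osc}\,y_0\le2b+2\varepsilon'_0g$. Adding the bound on $|y_k-y_0|$ given by (6), we find that for some $k\ge1$,

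$$
g\le a_k(1+|\tau_k|+\rho_k)+2b+(\varepsilon_k'+3\varepsilon_0')g. \tag{15}
$$

Thus $g\le\nu_0(\varepsilon')$. Next,

$$
|\dot z_l-j\varpi z_l|=|\dot\omega_l+j(\omega_l-\varpi)^2|\le\big(2/h_l+\nu_0(\varepsilon')\big)g .
$$

The second equality in (14) now gives $|d_k|\le\varepsilon_kg$. Repeating (15) with $\varepsilon$ in place of $\varepsilon'$, we obtain $g\le\nu_0(\varepsilon)$. This proves (a).

For (b), note from (6) that $y_k-y_0\le0$ where $\eta_k$ is maximal on $\Omega$, and $y_k-y_0\ge0$ where it is minimal. Therefore

$$
|y_k-y_0|\le\mathrm{osc}(y_k-y_0)\le a_k(1+2\rho_k)\Delta+2(\varepsilon_k+\varepsilon_0)g .
$$

Also $|y_0-\varpi|\le\mathrm{osc}\,y_0\le b\Delta+2\varepsilon_0g$. Adding these bounds gives $g\le\nu_1(\varepsilon)\Delta$, and (b) follows. ∎

We next study the zeros of $\Phi_k+w$ as a function of $\eta_k$. The other angles and the number $w\in[-r_k,r_k]$ are regarded as parameters. This function is a constant plus a sinusoid whose amplitude lies between $1-\rho_k>0$ and $1+\rho_k$. It differs from $-\sin\eta_k$ by at most $\sin\vartheta_k$. Hence it has exactly two zeros modulo $2\pi$:

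$$
\eta_k^+\in[-\vartheta_k,\vartheta_k],\qquad \eta_k^-\in[\pi-\vartheta_k,\pi+\vartheta_k].
$$

Put $S_{kl}=-\partial\Phi_k/\partial\eta_l$. Let $X$ and $X'$ be the sums obtained from the sum in (7) by replacing each sine by the modulus of the cosine, and by the modulus of the sine, respectively. The triangle inequality in $\mathbb R^2$ gives $X^2+X'^2\le\rho_k^2$. So $X=\rho_k\cos\psi$ and $X'\le\rho_k\sin\psi$ for some $\psi\in[0,\pi/2]$.

At a zero we have $|\sin\eta_k|\le|\tau_k|+r_k+X'$, and (12) yields

$$
|\cos\eta_k|>(1+\Gamma_k)X+2\Gamma_ks_k .
$$

Moreover $|S_{kk}-\cos\eta_k|\le X$ and $\sum_{l\ne k}|S_{kl}|\le X$. We conclude that at both zeros

$$
\mathrm{sign}\,S_{kk}=\mathrm{sign}\cos\eta_k,\qquad |S_{kk}|>\Gamma_k\Big(\sum_{l\ne k}|S_{kl}|+2s_k\Big). \tag{16}
$$

In particular the zeros are smooth functions of the parameters. By implicit differentiation and compactness, there is a $\bar q<1$ such that

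$$
\Gamma_k\Big(\sum_{l\ne k}\Big|\frac{\partial\eta_k^\pm}{\partial\eta_l}\Big|+2s_k\Big|\frac{\partial\eta_k^\pm}{\partial w}\Big|\Big)\le\bar q . \tag{17}
$$

Define the arcs $W_k^+=(-\pi+\vartheta_k,\pi-\vartheta_k)$ and $W_k^-=(\pi/2,3\pi/2)$. The arc $W_k^\pm$ contains $\eta_k^\pm$ and no other zero.

**Proposition 4.2.** *Let $\Omega$ and $\varpi$ be as in Proposition 4.1. Suppose that there is a $\sigma\in\{+,-\}^N$ such that $\eta_k(\Omega)\subset W_k^{\sigma_k}$ for all $k$. Then $\Omega$ is a single equilibrium point.*

*Proof.* At each point of $\Omega$, let $\eta_k^*$ be the zero $\eta_k^{\sigma_k}$ that corresponds to the current values of the other angles and of $w_k$. Between two points of $\Omega$, each angle changes by at most $\Delta$. By Proposition 4.1, $w_k$ changes by at most $2s_k\Delta$ and lies in $[-r_k,r_k]$. Integrating (17) along a segment gives

$$
\Gamma_k\,\mathrm{osc}\,\eta_k^*\le\bar q\Delta .
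$$

If $\sigma_k=+$, then $\Phi_k+w_k$ has the sign of $\eta_k^*-\eta_k$, and its modulus is at most $(1+\rho_k)|\eta_k^*-\eta_k|$. Lemma 3.2, applied to (9) along all the trajectories in $\Omega$, gives $\mathrm{osc}\,\eta_k\le\Gamma_k\,\mathrm{osc}\,\eta_k^*$.

If $\sigma_k=-$, then $\Phi_k+w_k$ has the sign of $\eta_k-\eta_k^*$. Where $\eta_k$ is maximal, (9) gives $\Phi_k+w_k\le0$, so that $\eta_k\le\eta_k^*$ there. Similarly $\eta_k\ge\eta_k^*$ where $\eta_k$ is minimal. Hence $\mathrm{osc}\,\eta_k\le\mathrm{osc}\,\eta_k^*$.

In both cases $\mathrm{osc}\,\eta_k\le\bar q\Delta$. Thus $\Delta\le\bar q\Delta$, and so $\Delta=0$. Proposition 4.1(b) now gives $\omega_k=\varpi$ for all $k$, and (4) gives $\tilde x=0$. ∎

An equilibrium point has a common frequency, which lies in $\mathcal I$. If we take this frequency as $\varpi$, then $\tilde x=0$ and $\Phi(\eta)=0$. We call $\sigma=(\mathrm{sign}\cos\eta_k)_{k\ge1}$ the *label* of the equilibrium point.

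**Theorem 4.3.** *Under Assumptions 1 and 2, the model (2), (3) has exactly one equilibrium point with each label $\sigma\in\{+,-\}^N$. All these points are hyperbolic. The number of unstable eigenvalues equals the number of minus signs in $\sigma$.*

*Proof.* **Existence.** Let $\eta_k$ range over $[-\pi/2,\pi/2]$ or $[\pi/2,3\pi/2]$, according to $\sigma_k$, and let $\varpi$ range over $\mathcal I$. Map $(\eta,\varpi)$ to the zeros $\eta_k^{\sigma_k}$ for $w=0$, together with the value of $y_0$ given by (5) with $d_0=0$. The last value lies in $\mathcal I$, because the identity $sY(s)=CB+CA(sI-A)^{-1}B$ gives $\sum_l|\chi_{0l}|\le\bar T/D_0$.

The map is continuous, so it has a fixed point by Brouwer's theorem. At the fixed point, $\tilde x=0$ gives $y_k=\varpi$ for all $k$. With $\omega_k=\varpi$, this is an equilibrium point with label $\sigma$.

**Uniqueness.** Let $\Omega$ consist of two equilibrium points with label $\sigma$. For every $\varpi$ between their frequencies, (6) and Proposition 4.1(a) give $|\sin\eta_k|\le\sin\vartheta_k<1$ at both points. By continuity, the sign of $\cos\eta_k$ at either point does not depend on $\varpi$. So Proposition 4.2 applies, and the points coincide.

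**Eigenvalues.** We linearize at an equilibrium point, taking its frequency as $\varpi$. Deviations are denoted by hats, and $\hat x$ is the deviation of $\tilde x\bar u_0$. We obtain

$$
\begin{aligned}
\dot{\hat x}&=(A-j\varpi I)\hat x+A(A-j\varpi I)^{-1}BF\,(\hat\omega_le^{j\delta_l})_l,\\
h_k\ddot{\hat\eta}_k+\dot{\hat\eta}_k&=-a_k\sum_lS_{kl}\hat\eta_l+\hat d_0-\hat d_k,\\
h_0\dot{\hat\omega}_0+\hat\omega_0&=\sum_lb_l\hat\eta_l-\hat d_0 .
\end{aligned} \tag{18}
$$

Here $\delta_0=0$, $\hat\omega_k=\hat\omega_0+\dot{\hat\eta}_k$, $\sum_l|b_l|\le b$, and $\hat d_k=f_k\mathrm{Re}(e^{-j\delta_k}(C\hat x)_k)/D_k$. In case (G) the last equation is replaced by $\hat\omega_0=0$.

In (18), multiply all $\hat d_k$, all $b_l$ and all off-diagonal $S_{kl}$ by a parameter $\lambda\in[0,1]$. For $\lambda=0$ the system is block triangular. Its only eigenvalues outside the open left half-plane are the positive roots of the polynomials $h_ks^2+s+a_kS_{kk}$. By (16), there is one such root for each minus sign in $\sigma$. It remains to exclude imaginary eigenvalues for all $\lambda$.

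Suppose that $j\upsilon$ is an eigenvalue. Then there is a nonzero solution whose real components are sinusoids of frequency $\upsilon$, or constants if $\upsilon=0$. Let $\Delta$ be the largest amplitude of the $\hat\eta_k$, and let $g$ be the largest amplitude of the functions $h_k\dot{\hat\omega}_k+\hat\omega_k$.

Formula (14) applies with $z_l=\hat\omega_lu_l$, where $u_l$ rotates at the frequency $\varpi$. It gives $|\hat d_k|\le\varepsilon_kg$. By (18), for some $k$,

$$
g\le\big(a_k(1+2\rho_k)+b\big)\Delta+(\varepsilon_k+2\varepsilon_0)g .
$$

Hence $g\le\nu_1(\varepsilon)\Delta$. In particular $\Delta>0$, since otherwise the solution would vanish. Choose $k$ such that $\hat\eta_k$ has amplitude $\Delta$. From (18) and (16),

$$
\Big|S_{kk}+\frac{j\upsilon-h_k\upsilon^2}{a_k}\Big|\le\sum_{l\ne k}|S_{kl}|+s_k<\frac{|S_{kk}|}{\Gamma_k}. \tag{19}
$$

This is impossible if $S_{kk}<0$ or $\upsilon=0$. Otherwise $0<S_{kk}\le1+\rho_k$. In that case we apply Lemma 3.2, in the time scale of (9), to

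$$
\eta=\cos\upsilon t,\qquad \eta^*=\eta+\frac{h_k\ddot\eta+\dot\eta}{a_kS_{kk}} .
$$

It shows that the left side of (19) is at least $S_{kk}/\Gamma_k$, which is again a contradiction. ∎

## V. Stability of the network

We can now prove the main result.

**Theorem 5.1.** *Under Assumptions 1 and 2, in either case (G) or case (I), the model (2), (3) is aGAS. Every trajectory converges to one of the $2^N$ equilibrium points. All trajectories starting outside a set of measure zero converge to the exponentially stable point with label $(+,\dots,+)$.*

*Proof.* Let $\Omega$ be the $\omega$-limit set of a trajectory, and choose $\varpi$ as in Proposition 4.1. Since $w_k$ is a continuous function of the state, that proposition gives $\limsup_{t\to\infty}|w_k(t)|\le r_k$.

By (13), we can choose $\vartheta'_k\in(\vartheta_k,\pi/2)$ with $\alpha_k>2\sin(\vartheta_k'/2)$. By (7) and (9), for all large times,

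$$
|\ddot\eta_k+\alpha_k\dot\eta_k+\sin\eta_k|\le|\tau_k|+\rho_k+|w_k|\le\sin\vartheta_k' .
$$

By Lemma 3.1, $\eta_k(\Omega)$ is contained either in $[-\pi+\vartheta_k',\pi-\vartheta_k']\subset W_k^+$ or in $[\pi-\vartheta_k',\pi+\vartheta_k']\subset W_k^-$. Proposition 4.2 then shows that $\Omega$ is an equilibrium point.

By Theorem 4.3, the point with label $(+,\dots,+)$ is exponentially stable, and the other $2^N-1$ points are hyperbolic saddles. Their stable manifolds are immersed submanifolds of positive codimension, so they have measure zero. ∎

We next determine how much load and coupling a grid-connected network can tolerate. Maximizing a quadratic polynomial in $\sin\psi$ shows that the function in (1) is

$$
\Theta(\tau,\rho)=\max_{0\le\psi\le\pi/2}\sqrt{(\tau+\rho\sin\psi)^2+4\rho^2\cos^2\psi}.
$$

Thus $\Theta<1$ means that the ellipse with centre $(\tau,0)$ and semi-axes $\rho$ and $2\rho$ lies inside the unit disk. In case (G), put

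$$
T^s_k=D_ka_k=f_kV|Y_{k0}(j\omega_g)|,\qquad \mu_k=D_k\varepsilon_k',\qquad \mu^*=\max_k\frac{\mu_k}{T_k^s}.
$$

These numbers do not depend on inertia or droop.

**Theorem 5.2.** *Consider case (G).*

*(a) Let Assumption 1 hold. Suppose that $T^s_k>0$ and $\Theta(|\tau_k|,\rho_k)\le1-m$ for all $k$, where $m>0$. Then the model is aGAS if, for all $k$,*

$$
D_k\ge\max\Big\{\sqrt{6J_kT_k^s},\ \ 2\mu_k+\frac{5\mu^*T^s_k}{m}\Big\}. \tag{20}
$$

*(b) Let $\tau\ge0$ and $\rho>0$ satisfy $\Theta(\tau,\rho)>1$. There is a passive RLC network with two identical machines, having $\tau_k=\tau$ and $\rho_k=\rho$, that is not aGAS for any value of their inertia $J>0$ and droop $D>0$.*

*Proof.* (a) The hypothesis gives $\rho_k<1/2$ and $|\tau_k|+\rho_k<1$. By (20) we have $2\varepsilon_k'<1$ and

$$
\alpha_k^2=\frac{D_k^2}{J_kT_k^s}\ge6>4(1+\rho_k).
$$

Hence $\Gamma_k=1$. Moreover,

$$
\nu_0(\varepsilon),\ \nu_1(\varepsilon)\le\max_k\frac{2T_k^s}{D_k-2\mu_k},
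$$

so (20) gives $r_k,s_k\le2m/5$. The vector $(r_k,2s_k)$ then has length less than $m$, and (12) follows from the triangle inequality. Condition (13) holds because $\alpha_k>\sqrt2$. Now apply Theorem 5.1.

(b) Choose $\gamma\in(\pi/2,\pi)$ such that

$$
(\tau+\rho\sin\gamma)^2+4\rho^2\cos^2\gamma>1. \tag{21}
$$

Take two machines with field flux $f$ and stator impedance $Z=R+j\omega_gL$, where $R,L>0$. Connect each terminal to the infinite bus by a line of impedance $Z$. Join the two terminals by a resistor and a capacitor in series, of impedance $Z_t$. Every branch is dissipative, so Assumption 1 holds.

Splitting the circuit into its symmetric and antisymmetric modes gives, at the frequency $\omega_g$,

$$
Y_{10}=Y_{20}=-\frac1{2Z},\qquad Y_{12}=Y_{21}=-\frac1{4(Z+Z_t)} .
$$

We choose $Z_t$ so that $\arg(Z+Z_t)=\pi/2-\gamma$. This is possible with positive resistance and capacitance when $|Z+Z_t|$ is large. Then $\gamma_{12}=\gamma_{21}=\gamma$ in (7). We choose $V$ so that $\rho_k=\rho$, and then $\tilde T_1=\tilde T_2$ so that $\tau_k=\tau$.

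Suppose that the model is aGAS. Exchanging the two machines is a measure-preserving symmetry, so the point that attracts almost all trajectories has $\eta_1=\eta_2=\eta$. At this point $\sin\eta=\tau+\rho\sin\gamma$. By (21), $|\cos\eta|<2\rho|\cos\gamma|$. Since $\cos\gamma<0$,

$$
S_{11}-S_{12}=\cos\eta+2\rho\cos\gamma<0 .
$$

We look for a solution of (18) with $\hat\eta_1=-\hat\eta_2=e^{st}$, $s\ge0$. The first equation of (18) and the symmetry give $\hat d_1=-\hat d_2=sG(s)e^{st}$, where $G$ is real, continuous and bounded on $[0,\infty)$. The remaining equations reduce to

$$
h_1s^2+s+sG(s)+a_1(S_{11}-S_{12})=0 .
$$

The left side is negative at $s=0$ and tends to $+\infty$, so there is a positive root. The equilibrium point is therefore unstable, which is a contradiction. ∎

**Corollary 5.3.** *Consider case (I) under Assumption 1, and multiply all the droop constants by $\lambda>0$. Suppose that $a_k>0$ at $\varpi=\omega_n$, and evaluate $\tau_k$ and $\rho_k$ at this frequency. If $\Theta(|\tau_k|,\rho_k)<1$ for all $k\ge1$, then the model is aGAS for all large $\lambda$.*

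*In particular, two machines on an arbitrary such network are aGAS for all large $\lambda$ if $|\tau_1|<1$. If $|\tau_1|>1$, they have no equilibrium point for large $\lambda$.*

*Proof.* For fixed $\varpi$, the numbers $\tau_k$, $\rho_k$, $\lambda a_k$, $\lambda b$ and $\lambda\varepsilon_k'$ do not depend on $\lambda$, and they are continuous in $\varpi$ near $\omega_n$. As $\lambda\to\infty$, the interval $\mathcal I$ shrinks to $\omega_n$. Hence $r_k,s_k\to0$ and $\alpha_k\to\infty$, uniformly on $\mathcal I$, so Assumption 2 eventually holds.

For two machines $\rho_1=0$, and an equilibrium point requires $\sin\eta_1=\tau_1$ at some $\varpi\in\mathcal I$. ∎

*Remark 5.4.* Part (b) of Theorem 5.2 is a worst-case statement. A particular network may be aGAS outside the region $\Theta<1$, but no criterion that uses only $\tau_k$ and $\rho_k$ can certify this when $\tau_k\ge0$, $\rho_k>0$ and $\Theta>1$. For three or more islanded machines, the hypothesis of Corollary 5.3 requires one of them to dominate the others.

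## VI. Numerical examples

We consider case (G) with any number of identical machines, of rated power $S_n$, field flux $f$ and stator impedance $Z=R+j\omega_gL$. The network is an arbitrary connected graph of RL lines with the same ratio $p=R/L$ as the stators, so that $A=-pI$.

Let $Z^{\rm net}$ be the impedance matrix of the network, seen from the machine terminals with the infinite bus short-circuited. The multi-infeed short-circuit ratio is

$$
\mathrm{SCR}=\min_k\frac{V^2}{S_n\sum_l|Z^{\rm net}_{kl}|}.
$$

Since all the branches have the same ratio $p$, voltages divide as in a resistor network. The terminal voltages are therefore

$$
v_k=(1-\pi_k)e_0+\sum_{l\ge1}P_{kl}e_l,\qquad P_{kl}\ge0,\qquad \pi_k=\sum_{l\ge1}P_{kl}\le1 .
$$

Taking $e_0=0$ and all the other $e_l=1$ gives

$$
\pi_k=\sum_l\frac{|Z^{\rm net}_{kl}|\,(1-\pi_l)}{|Z|}\le\bar\pi:=\frac{V^2}{S_n|Z|\,\mathrm{SCR}} .
$$

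The definitions in Sect. II now become

$$
Da_k=(1-\pi_k)\frac{fV}{|Z|},\qquad Da_k\tau_k=\tilde T-(1-P_{kk})\frac{f^2\omega_gR}{|Z|^2},\qquad \rho_k=\frac{\pi_k-P_{kk}}{1-\pi_k}\,\frac{f\omega_g}{V},
$$

$$
\varepsilon_k'\le\frac{(1+\bar\pi)f^2}{D|Z|},\qquad \varepsilon_k\le\varepsilon_k'\,\frac{p+2D/J+\nu_0(\varepsilon')}{\sqrt{p^2+\omega_g^2}} .
$$

The left side of (12) increases with $|\tau_k|$, $r_k$, $\rho_k$, $s_k$ and $\Gamma_k$, so we may replace these by upper bounds $\tau,r,\rho,s,\Gamma$. Maximizing a quadratic polynomial in $\sin\psi$ then shows that (12) holds if

$$
\frac{(1+\Gamma)^2(\tau+r)^2}{(1+\Gamma)^2-1}+\big((1+\Gamma)\rho+2\Gamma s\big)^2<1. \tag{22}
$$

### A. Low-voltage synchronverters

We use the 9 kW machine of [1] at its rated torque and nominal field current. In SI units, $\omega_g=100\pi$, $V=230\sqrt3$, $J=0.2$, $D=3$, $R=1.875$, $L=0.05675$, $f=1.9$ and $\tilde T=31.69$. We assume $\mathrm{SCR}\ge10$.

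### B. High-voltage synchronverters

For the 500 kW machine of [1], we have $\omega_g=100\pi$, $V=6000\sqrt3$, $J=20.26$, $D=168.87$, $R=32.4$, $L=0.825$, $f=55$ and $\tilde T=1830$. We assume $\mathrm{SCR}\ge35$.

The formulas above give the following bounds for every machine. In both examples $\tau_k>0$.

| Quantity | Example A | Example B |
|---|---|---|
| $\bar\pi\le$ | 0.0984 | 0.0237 |
| $a_k\ge$ | 12.68 | 12.65 |
| $a_k(1+\tau_k+\rho_k)\le$ | 23.35 | 21.40 |
| $a_k(1+2\rho_k)\le$ | 16.85 | 13.68 |
| $\tau_k\le$ | 0.676 | 0.651 |
| $\rho_k\le$ | 0.164 | 0.041 |
| $\varepsilon_k'\le$ | 0.0738 | 0.0703 |
| $\varepsilon_k\le$ | 0.0207 | 0.0176 |
| $r_k\le$ | 0.039 | 0.031 |
| $s_k\le$ | 0.029 | 0.020 |
| $\alpha_k\ge$ | 1.032 | 0.802 |
| $2\sin(\vartheta_k/2)\le$ | 1.023 | 0.787 |
| $\Gamma_k\le$ | 2.03 | 3.42 |
| left side of (22) $\le$ | 0.952 | 0.592 |

Thus Assumption 2 holds in both examples, and these networks are aGAS for every $N$ and every topology. The machines are underdamped, and their inertia and droop are those given in [1].

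## VII. Conclusions

We have proved almost global asymptotic stability for networks of droop-controlled synchronverters or SGs, with losses and with all stator and line dynamics. The conditions are explicit, and they also give the number and the type of all the equilibrium points. For grid-connected networks with large droop, the region $\Theta<1$ is optimal up to its boundary.

Our results assume constant field currents and impedance loads. In the islanded case they also assume inertia proportional to droop. The reactive power loop of [1] is not included, and its global analysis in a network remains to be done.
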